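\documentclass{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\begin{frontmatter}

\title{Erd\H{o}s--Ko--Rado Theorem for the $r$-independent sets in thick graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Olarte, Santos, Spreer and Stump conjectured that if every ridge of a pure flag complex lies in at least two facets, then no intersecting family of facets is larger than the largest star. They proved this up to dimension three. We prove it in every dimension when each ridge lies in at least three facets. Under this hypothesis we show more: for the faces of any fixed size, the stars are the only maximum intersecting families. We also confirm the Holroyd--Talbot conjecture for every graph whose independence complex is pure and has no boundary.

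Both results follow from a local exchange condition that guarantees the strict Erd\H{o}s--Ko--Rado property in an arbitrary uniform family. We apply it to dissections of polygons, buildings, list colourings and matchings. The case of two facets per ridge remains open; for balanced complexes we prove the conjectured bound to within a factor of two.
\end{abstract}

\begin{keyword}
Erd\H{o}s--Ko--Rado Theorem \sep Intersecting Families of Independent Sets \sep Flag Complexes \sep Holroyd--Talbot conjecture \sep Well-Covered Graphs

\MSC 05D05 \sep 05C69 \sep 05E45
\end{keyword}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

Let $\cH$ be a family of $r$-element sets. A subfamily is \textsl{intersecting} if no two of its members are disjoint. The simplest examples are the \textsl{stars} $\cH_v=\{A\in\cH : v\in A\}$. We say that $\cH$ is \textsl{EKR} if one of its largest intersecting subfamilies is a star, and \textsl{strictly EKR} if all of them are. A graph is (strictly) \textsl{$r$-EKR} if its independent sets of size $r$ form a (strictly) EKR family.

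Write $\mu(G)$ and $\alpha(G)$ for the least and the greatest size of a maximal independent set of $G$. Holroyd and Talbot~\cite{HT} conjectured that $G$ is $r$-EKR whenever $r\le\mu(G)/2$, and strictly so when $r<\mu(G)/2$. The graph with no edges shows that this range cannot be enlarged in general.

Some graphs, however, are $r$-EKR for every $r$. The basic example is the disjoint union $\Gamma_{n,k}$ of $n$ copies of $K_k$, where $k\ge2$. This is due to Berge~\cite{Berge} and Livingston~\cite{Liv} for $r=n$, and to Deza and Frankl~\cite{DF} in general. Holroyd, Spencer and Talbot~\cite{HST} allowed cliques of different orders, and Gunderson, Meagher, Morris and Pantangi~\cite{GMMP} recently proved the Hilton--Milner Theorem for $\Gamma_{n,k}$. These results rest on the product structure of the graph. It is natural to ask which property of $\Gamma_{n,k}$ is really responsible for them.

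Call a graph $G$ \textsl{$k$-thick} if $\mu(G)=\alpha(G)$ and every independent set of size $\alpha(G)-1$ is contained in at least $k$ maximal independent sets. In other words, the independence complex of $G$ is pure, and each of its ridges lies in at least $k$ facets. The graph $\Gamma_{n,k}$ is $k$-thick. The $2$-thick graphs form the class $W_2$ of Staples~\cite{Staples}, and their independence complexes are the pure flag complexes without boundary. Olarte, Santos, Spreer and Stump proposed that this local property is enough.

\begin{conj}[Olarte--Santos--Spreer--Stump~\cite{OSSS}]\label{conj:osss}
Every $2$-thick graph $G$ is $\alpha(G)$-EKR.
\end{conj}

They proved the conjecture for $\alpha(G)\le4$. In this paper we show that every $3$-thick graph is strictly $r$-EKR for all $r\le\alpha(G)$, with no restriction on $\alpha(G)$. We also show that every $2$-thick graph satisfies the Holroyd--Talbot conjecture. We do not settle either conjecture in full.

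The next section reviews related work and describes the layout of the paper.

\section{Background}\label{sec:background}

We write $[n]=\{1,\dots,n\}$, and abbreviate $(A\setminus\{a\})\cup\{b\}$ to $A-a+b$. A family is \textsl{hereditary} if it is closed under taking subsets. The subject begins with the following theorem.

\begin{thm}[Erd\H{o}s--Ko--Rado~\cite{EKR}]
The family $\binom{[n]}{r}$ is EKR if $n\ge2r$, and strictly EKR if $n>2r$.
\end{thm}

Hilton and Milner~\cite{HM} determined the largest intersecting subfamilies of $\binom{[n]}{r}$ that are not contained in a star.

Borg~\cite{Borg} extended the Holroyd--Talbot conjecture to the $r$-sets of any hereditary family whose maximal members have size at least $2r$, and proved it when they have size of order $r^3$. Kupavskii~\cite{Kup} reduced this to order $r\log r$. These results require each $(r-1)$-set to have a number of extensions that grows with $r$, so they say nothing about Conjecture~\ref{conj:osss}. Most exact results for large classes of graphs assume an isolated vertex, which is then the centre of a largest star; see~\cite{BW,Wood} and the survey~\cite{Hurlbert}. A $2$-thick graph has no isolated vertex, and in general we do not know where its largest star is centred.

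The non-uniform version of the problem, Chv\'atal's conjecture, was recently solved in the following weighted form. See also~\cite{EFF,Keevash}.

\begin{thm}[Chang--Liu--Liu~\cite{CLL}]\label{thm:cll}
Give the subsets of $[n]$ non-negative weights that do not increase when a point is added to a set. Then some star has maximum weight among all intersecting families.
\end{thm}

In Theorem~\ref{thm:cll} a point can always be deleted from a set. In a uniform family a point can only be exchanged for another, on which the intersecting family may also depend. Our proofs do not use Theorem~\ref{thm:cll}. They do share with it the idea of attaching to an intersecting family a self-dual monotone function on the discrete cube, and of revealing the coordinates one at a time. That idea appears in Kahn's form of Chv\'atal's conjecture~\cite{FKKK}. We also use blockers in the sense of Edmonds and Fulkerson~\cite{EF}, and the method of bounding a process by a specially constructed function, familiar from Burkholder's work on martingales~\cite{Burk}.

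Section~\ref{sec:main} states our results. Section~\ref{sec:closure} defines the operations of closure and restriction, and uses them to assign a number $y(\cA)\in[0,1]$ to each closed family $\cA$. Section~\ref{sec:exchange} gives two ways to bound the weight of a closed family in terms of its restrictions. Section~\ref{sec:function} constructs a function $f$ for which one of these two bounds always completes an induction. The main theorems are proved in Section~\ref{sec:proof}, and Section~\ref{sec:partite} treats partite families. Applications are given in Section~\ref{sec:app}, and open problems in Section~\ref{sec:further}.

\section{Main results}\label{sec:main}

Our main result for graphs is the following.

\begin{thm}\label{thm:graphs}
Let $G$ be a graph.
\begin{enumerate}[(a)]
\item If $G$ is $3$-thick, then $G$ is strictly $r$-EKR for all $1\le r\le\alpha(G)$.
\item If $G$ is $2$-thick, then $G$ is strictly $r$-EKR for all $1\le r\le\mu(G)/2$.
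\end{enumerate}
\end{thm}

Part (a) is false for $2$-thick graphs, because $\Gamma_{n,2}$ is not strictly $n$-EKR when $n\ge3$. Part (b) applies, for example, to the complement of the graph of any flag triangulation of a closed manifold.

We deduce Theorem~\ref{thm:graphs} from a statement about arbitrary uniform families. Let $\cH\subseteq\binom{[n]}{r}$ be non-empty. Two distinct points are \textsl{exclusive} if no member of $\cH$ contains both. For $a\in A\in\cH$, a \textsl{substitute} for $a$ in $A$ is a point $b\notin A$ with $A-a+b\in\cH$. It is an \textsl{exclusive substitute} if, in addition, $a$ and $b$ are exclusive. Set
\[
\kappa(a,b)=\begin{cases}1&\text{if $a$ and $b$ are exclusive,}\\ 1/r&\text{otherwise.}\end{cases}
\]
A \textsl{weight} on $\cH$ is a function $w$ that is positive on $\cH$ and zero on all other sets. For a family $\cF$ we write $w(\cF)=\sum_{A\in\cF}w(A)$.

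\begin{definition}
A weight $w$ on $\cH$ is \textsl{flexible} if, for all $A,T\in\cH$ and all $a\in A\cap T$,
\begin{equation}\label{eq:flexible}
\sum_{b\notin A\cup T}\kappa(a,b)\,w(A-a+b)\ \ge\ 2\,w(A).
\end{equation}
\end{definition}

An exclusive substitute for $a$ never lies in $T$, since $a\in T$. So the constant weight is flexible as soon as every point of every member has two exclusive substitutes.

\begin{thm}\label{thm:main}
Let $w$ be a flexible weight on $\cH$, and let $\cF\subseteq\cH$ be intersecting. Then
\[
w(\cF)\le\max_{v\in[n]}w(\cH_v),
\]
and equality is possible only if $\cF$ is a star.
\end{thm}

The freedom to choose $w$ gives an inequality of Hilton--Milner type: each member of $\cF$ outside a suitable star is paid for by many sets missing from that star.

\begin{cor}\label{cor:hm}
Let $k\ge3$, and suppose that every point of every member of $\cH$ has at least $k-1$ exclusive substitutes. Then $\cH$ is strictly EKR. Moreover, for every intersecting $\cF\subseteq\cH$ there is a point $v$ with
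\[
|\cH_v\setminus\cF|\ \ge\ \frac{k-1}{2}\,|\cF\setminus\cH_v|.
\]
\end{cor}

The coefficient is best possible up to a factor of two. To see this, take the $3$-independent sets of $\Gamma_{3,k}$, and let $\cF$ consist of those that share at least two vertices with a fixed one. The ratio $|\cH_v\setminus\cF|/|\cF\setminus\cH_v|$ is then $k-1$ or $(k+1)/3$, depending on $v$. Exclusivity cannot be dropped from the corollary: in $\binom{[2r-1]}{r}$ every point of every member has $r-1$ substitutes, but the whole family is intersecting.

Finally, we have an approximate result when only one substitute is available. Call $\cH$ \textsl{$r$-partite} if $[n]$ can be divided into $r$ parts so that each member has exactly one point in each part.

\begin{thm}\label{thm:partite}
Let $\cH$ be $r$-partite, and suppose that every point of every member has a substitute. Then every intersecting $\cF\subseteq\cH$ satisfies $|\cF|\le2\max_v|\cH_v|$.
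\end{thm}

A pure complex is \textsl{balanced} if its facets form a partite family. Thus Conjecture~\ref{conj:osss} holds up to a factor of two for balanced complexes, in every dimension.

\section{Closure and restriction}\label{sec:closure}

Fix a non-empty family $\cH\subseteq\binom{[n]}{r}$. For $1\le i\le n+1$, let $V_i=\{i,i+1,\dots,n\}$, so that $V_{n+1}=\emptyset$. Let $\cD_i$ be the family of all subsets of $V_i$ that are contained in some member of $\cH$. We refer to a subfamily of $\cD_i$ as a family \textsl{at stage $i$}. The stage is always regarded as part of the data.

The \textsl{blocker} of a family $\cA$ at stage $i$ is
\[
\cA^*=\{T\in\cD_i : T\cap S\ne\emptyset\text{ for all }S\in\cA\}.
\]
Taking blockers reverses inclusion, and $\cA\subseteq\cA^{**}$. Hence $\cA^{***}=\cA^*$. We call $\cA$ \textsl{closed} if $\cA=\cA^{**}$, or equivalently, if $\cA$ is a blocker. If $\cA$ is closed, $S\in\cA$ and $S\subseteq S'\in\cD_i$, then $S'\in\cA$. We use this fact without further comment.

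\begin{definition}
Let $\cA$ be closed at stage $i\le n$. Its two \textsl{restrictions} are the following families at stage $i+1$:
\[
\cA^0=\{S\in\cA : i\notin S\},\qquad \cA^1=\big((\cA^*)^0\big)^*.
\]
The outer blocker in the second formula is taken at stage $i+1$.
\end{definition}

Informally, $\cA^0$ is what remains when the point $i$ is forbidden, and $\cA^1$ is what remains when $i$ is supplied for free.

\begin{lem}\label{lem:restrict}
Let $\cA$ and $\cB$ be closed at stage $i\le n$.
\begin{enumerate}[(a)]
\item The families $\cA^0$ and $\cA^1$ are closed.
\item If $S\in\cA$, then $S\setminus\{i\}\in\cA^1$. In particular, $\cA^0\subseteq\cA^1$.
\item $(\cA^0)^*=(\cA^*)^1$ and $(\cA^1)^*=(\cA^*)^0$.
\item If $\cA\subseteq\cB$, then $\cA^0\subseteq\cB^0$ and $\cA^1\subseteq\cB^1$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\cA=\cA^{**}$, the family $\cA^0$ is the blocker at stage $i+1$ of $\{T\setminus\{i\}:T\in\cA^*\}$. The family $\cA^1$ is a blocker by definition. This proves (a).

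A set $S\in\cA$ meets every $T\in(\cA^*)^0$, and it does so in a point other than $i$. This proves (b).

The first identity in (c) is the definition of $(\cA^*)^1$, because $\cA^{**}=\cA$. The second holds because $(\cA^*)^0$ is closed.

The first inclusion in (d) is clear. For the second, note that $(\cB^*)^0\subseteq(\cA^*)^0$ and take blockers.
\end{proof}

At stage $n+1$ there are only two families, $\emptyset$ and $\{\emptyset\}$, and each is the blocker of the other. Set $y(\emptyset)=1$ and $y(\{\emptyset\})=0$ at this stage. For a closed family at an earlier stage, define
\[
y(\cA)=\frac{y(\cA^0)+y(\cA^1)}{2}.
\]
So $y(\cA)$ is the probability that a uniformly random sequence of restrictions ends at the empty family.

\begin{lem}\label{lem:y}
Let $\cA$ and $\cB$ be closed at the same stage. Then $y(\cA)+y(\cA^*)=1$, and $\cA\subseteq\cB$ implies $y(\cA)\ge y(\cB)$. In particular, $y(\cA^1)\le y(\cA)\le y(\cA^0)$ at stages $i\le n$.
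\end{lem}

\begin{proof}
The first two assertions hold at stage $n+1$. They follow at earlier stages by induction, using parts (c) and (d) of Lemma~\ref{lem:restrict}. The last assertion then follows from $\cA^0\subseteq\cA^1$.
\end{proof}

\begin{cor}\label{cor:half}
Every non-empty intersecting family $\cF\subseteq\cH$ is contained in a family $\cA$ at stage $1$ with $\cA=\cA^*$. This family is closed, and $y(\cA)=1/2$.
\end{cor}

\begin{proof}
Take a maximal intersecting subfamily $\cA$ of $\cD_1$ that contains $\cF$. We have $\cA\subseteq\cA^*$ because $\cA$ is intersecting, and equality holds by maximality. Now apply Lemma~\ref{lem:y}.
\end{proof}

\section{Exchanging a point}\label{sec:exchange}

From here until the end of the proof of Theorem~\ref{thm:main}, $w$ is a flexible weight on $\cH$ and $d=\max_v w(\cH_v)$. For $A\in\cH$, write $A_i=A\cap V_i$. For a closed family $\cA$ at stage $i$ and a set $R\subseteq[i-1]$, define
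\[
W_R(\cA)=w\big(\{A\in\cH : R\subseteq A,\ A_i\in\cA\}\big),
\]
and write $W=W_\emptyset$. The next lemma is the only place where flexibility is used directly.

\begin{lem}\label{lem:exchange}
Let $\cA$ be closed at stage $i\le n$, and let $R\subseteq[i-1]$. Then
\begin{align}
W(\cA)&\le W(\cA^0)+W_{\{i\}}(\cA^1),\label{eq:pay}\\
W_R(\cA)&\le \tfrac23\,W_R(\cA^0)+\tfrac13\,W_R(\cA^1).\label{eq:average}
\end{align}
\end{lem}

\begin{proof}
Define
\begin{align*}
\cP&=\{A\in\cH : R\subseteq A,\ A_i\in\cA,\ A_{i+1}\notin\cA^0\},\\
\cQ&=\{A\in\cH : R\subseteq A,\ A_{i+1}\in\cA^1\setminus\cA^0\}.
\end{align*}
If $A_{i+1}\in\cA^0$, then $A_i\in\cA$. Together with $\cA^0\subseteq\cA^1$, this gives
\begin{equation}\label{eq:PQ}
W_R(\cA)=W_R(\cA^0)+w(\cP),\qquad W_R(\cA^1)=W_R(\cA^0)+w(\cQ).
\end{equation}
Every $A\in\cP$ contains $i$, since otherwise $A_{i+1}=A_i\in\cA^0$. Also $\cP\subseteq\cQ$, by Lemma~\ref{lem:restrict}(b). Taking $R=\emptyset$, we obtain \eqref{eq:pay}.

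By \eqref{eq:PQ}, inequality \eqref{eq:average} is equivalent to $w(\cQ\setminus\cP)\ge2w(\cP)$. Fix $A\in\cP$. Since $A_{i+1}\notin\cA=\cA^{**}$, some $T_0\in\cA^*$ is disjoint from $A_{i+1}$. As $T_0$ meets $A_i$, we have $i\in T_0$. Choose $T\in\cH$ containing $T_0$.

Suppose that $b\notin A\cup T$ and that $A'=A-i+b$ belongs to $\cH$. Then $R\subseteq A'$. The set $A'_{i+1}$ contains $A_{i+1}$, so it lies in $\cA^1$. It is disjoint from $T_0$, so it does not lie in $\cA^0$. Hence $A'\in\cQ$, and $A'\notin\cP$ because $i\notin A'$.

Now apply \eqref{eq:flexible} to $A$ and $T$ with $a=i$, and sum over $A\in\cP$. This gives
\[
2w(\cP)\le\sum_{\substack{A'\in\cQ\setminus\cP\\ i\notin A'}}w(A')\sum_{\substack{b\in A'\\ A'-b+i\in\cH}}\kappa(i,b).
\]
It remains to see that each inner sum is at most $1$. If $A'$ contains a point that is exclusive with $i$, then $b$ must be that point, so the sum has at most one term. Otherwise it has at most $r$ terms, each equal to $1/r$.
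\end{proof}

To use \eqref{eq:pay}, we need a bound on its last term. Let $\gamma=\log_2(3/2)$, so that $0<\gamma<1$ and $(1/2)^\gamma=2/3$. The following is an analogue of a standard comparison between biased measures of a monotone family; see, for example,~\cite{EKL}.

\begin{lem}\label{lem:fraction}
If $\cA$ is closed at stage $i$ and $R\subseteq[i-1]$, then
\[
W_R(\cA)\le\big(1-y(\cA)^\gamma\big)\,w\big(\{A\in\cH:R\subseteq A\}\big).
\]
\end{lem}

\begin{proof}
We use downward induction on $i$. Equality holds at stage $n+1$. For $i\le n$, write $y=y(\cA)$. By Lemma~\ref{lem:y}, we have $y(\cA^0)=y+s$ and $y(\cA^1)=y-s$ for some $0\le s\le y$. By \eqref{eq:average} and the induction hypothesis, it is enough to show that
\[
\tfrac23(y+s)^\gamma+\tfrac13(y-s)^\gamma\ge y^\gamma .
\]
The left side is concave in $s$, and it equals $y^\gamma$ at both $s=0$ and $s=y$.
\end{proof}

Combining \eqref{eq:pay} with Lemma~\ref{lem:fraction}, applied to $\cA^1$ and $R=\{i\}$, we obtain
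\begin{equation}\label{eq:pay2}
W(\cA)\le W(\cA^0)+\big(1-y(\cA^1)^\gamma\big)\,d .
\end{equation}

\section{A piecewise linear function}\label{sec:function}

Our goal is a bound of the form $W(\cA)\le f(y(\cA))\,d$ with $f(1/2)=1$. Inequality \eqref{eq:average} will be used when $y(\cA^0)$ and $y(\cA^1)$ are close together, and inequality \eqref{eq:pay2} when they are far apart.

Set
\[
t_0=1,\qquad t_1=\frac34,\qquad t_2=\frac12,\qquad t_3=\frac5{16},\qquad t_j=\frac{3}{2^j}\quad(j\ge4),
\]
and let $\sigma_j=2^{j+2}/3$ for $j\ge0$. Let $f$ be the continuous function on $(0,1]$ with $f(1)=0$ that has slope $-\sigma_j$ on $[t_{j+1},t_j]$. Then $f$ is decreasing and convex, with $f(3/4)=1/3$ and $f(1/2)=1$.

\begin{lem}\label{lem:numerical}
If $j\ge1$ and $0\le x\le t_{j+1}$, then
\[
\frac{\sigma_j}{2}\,(t_j-x)\ \ge\ 1-x^\gamma .
\]
The inequality is strict when $0<x<t_{j+1}$.
\end{lem}

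\begin{proof}
The left side is linear in $x$ and the right side is strictly convex, so it is enough to check the two endpoints. The function $x^\gamma$ is concave, and takes the values $2/3$, $4/9$ and $8/27$ at $1/2$, $1/4$ and $1/8$. Therefore
\[
\Big(\frac5{16}\Big)^{\gamma}\ge\frac34\cdot\frac49+\frac14\cdot\frac23=\frac12,
\qquad
\Big(\frac3{16}\Big)^{\gamma}\ge\frac12\cdot\frac8{27}+\frac12\cdot\frac49=\frac{10}{27}.
\]
The right side equals $1$ at $x=0$, and the other values are as follows.
\[
\begin{array}{c|c|c|c}
j&\text{left side at }0&\text{left side at }t_{j+1}&\text{right side at }t_{j+1}\\ \hline
1&1&1/3&1/3\\
2&4/3&1/2&\le1/2\\
3&5/3&2/3&\le17/27\\
\ge4&2&1&\le1
\end{array}
\]
In every row the inequality holds at both endpoints.
\end{proof}

\begin{lem}\label{lem:f}
Let $0\le x<u\le1$ and $y=(x+u)/2$. Choose $j\ge1$ with $t_j<u\le t_{j-1}$.
\begin{enumerate}[(i)]
\item If $x\ge t_{j+1}$, then $\frac23f(u)+\frac13f(x)\le f(y)$. This is strict unless $y=t_j$.
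\item If $x<t_{j+1}$, then $f(u)+1-x^\gamma\le f(y)$. This is strict unless $x=0$.
\end{enumerate}
\end{lem}

\begin{proof}
In case (i), the only slopes of $f$ on $[x,u]$ are $-\sigma_{j-1}$ and $-\sigma_j=-2\sigma_{j-1}$. With $s=y-x=u-y$, we have
\[
f(x)-f(y)\le\sigma_j s=2\sigma_{j-1}s\le2\big(f(y)-f(u)\big),
\]
which rearranges to the required inequality. Equality needs $[x,y]\subseteq[t_{j+1},t_j]$ and $[y,u]\subseteq[t_j,t_{j-1}]$, and so $y=t_j$.

In case (ii), convexity gives $f(y)\ge f(t_j)+\sigma_j(t_j-y)$, while $f(u)=f(t_j)-\frac{\sigma_j}{2}(u-t_j)$. Subtracting,
\[
f(y)-f(u)\ge\frac{\sigma_j}{2}\,(t_j+u-2y)=\frac{\sigma_j}{2}\,(t_j-x).
\]
The result follows from Lemma~\ref{lem:numerical}.
\end{proof}

\section{Intersecting families under a flexible weight}\label{sec:proof}

We can now bound the weight of every closed family.

\begin{prop}\label{prop:bound}
Let $\cA$ be closed at stage $i$, and suppose that $y=y(\cA)$ is positive.
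\begin{enumerate}[(a)]
\item We have $W(\cA)\le f(y)\,d$.
\item If $1/2<y<3/4$, then $W(\cA)<f(y)\,d$.
\item If $y=1/2$ and $W(\cA)=d$, then all sets $A\in\cH$ with $A_i\in\cA$ have a point in common.
\end{enumerate}
\end{prop}

\begin{proof}
We prove the three parts together by downward induction on $i$. At stage $n+1$ we must have $\cA=\emptyset$ and $y=1$, so $W(\cA)=0=f(y)d$, and (b) and (c) do not apply.

Let $i\le n$, and put $x=y(\cA^1)$ and $u=y(\cA^0)$. Then $x\le y\le u$ and $y=(x+u)/2$.

\paragraph{{\bf Case 1: $x=u$}} Here $y(\cA^1)=y$. By Lemma~\ref{lem:restrict}(b), every $A\in\cH$ with $A_i\in\cA$ has $A_{i+1}\in\cA^1$. In particular, $W(\cA)\le W(\cA^1)$. All three parts now follow from the induction hypothesis for $\cA^1$.

\paragraph{{\bf Case 2: $x<u$}} Choose $j$ as in Lemma~\ref{lem:f}. If $x\ge t_{j+1}$, then \eqref{eq:average} and the induction hypothesis give
\begin{equation}\label{eq:case-i}
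W(\cA)\le\tfrac23W(\cA^0)+\tfrac13W(\cA^1)\le\big(\tfrac23f(u)+\tfrac13f(x)\big)d\le f(y)d .
\end{equation}
If $x<t_{j+1}$, then \eqref{eq:pay2} and the induction hypothesis give
\begin{equation}\label{eq:case-ii}
W(\cA)\le\big(f(u)+1-x^\gamma\big)d\le f(y)d .
\end{equation}
This proves (a).

Suppose that $1/2<y<3/4$. Then $y$ is not one of the numbers $t_j$, and $x=2y-u>0$. So the last inequality in \eqref{eq:case-i} or \eqref{eq:case-ii} is strict, by Lemma~\ref{lem:f}. This proves (b).

Finally, suppose that $y=1/2$ and $W(\cA)=d$. Then $x+u=1$ and $u>1/2$, so $j\in\{1,2\}$. We claim that $x<t_{j+1}$. If $j=1$, this holds because $x<1/4$. If $j=2$ and $x\ge t_3=5/16$, then $1/2<u\le11/16$. Part (b) for $\cA^0$ then makes the second inequality in \eqref{eq:case-i} strict, which is a contradiction.

So \eqref{eq:case-ii} applies, with equality throughout. By Lemma~\ref{lem:f}(ii), this forces $x=0$ and $u=1$. Hence $W(\cA^0)\le f(1)d=0$. If $A\in\cH$ satisfied $A_i\in\cA$ and $i\notin A$, it would contribute positive weight to $W(\cA^0)$. Therefore all sets $A\in\cH$ with $A_i\in\cA$ contain $i$. This proves (c).
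\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\cF$ is non-empty. Let $\cA$ be the family given by Corollary~\ref{cor:half}. By Proposition~\ref{prop:bound}(a),
\[
w(\cF)\le W(\cA)\le f(1/2)\,d=d .
\]
If $w(\cF)=d$, then Proposition~\ref{prop:bound}(c) shows that $\cF\subseteq\cH_v$ for some $v$. Since $w(\cH_v)\le d$ and $w$ is positive on $\cH$, we conclude that $\cF=\cH_v$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hm}]
The constant weight is flexible, so $\cH$ is strictly EKR. For the second assertion, let $\theta=2/(k-1)\le1$. Define $w$ to be $1$ on $\cF$ and $\theta$ on $\cH\setminus\cF$. The exclusive substitutes alone contribute at least $(k-1)\theta=2$ to the left side of \eqref{eq:flexible}, so $w$ is flexible. By Theorem~\ref{thm:main}, some point $v$ satisfies
\[
|\cF|\le|\cF\cap\cH_v|+\theta\,|\cH_v\setminus\cF|,
\]
which is the required inequality.
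\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
Let $G$ be $k$-thick, and let $\cH$ be its family of independent $r$-sets. Take $a\in A\in\cH$, and extend $A$ to a maximal independent set $X$. For each $x\in X$ there are at least $k-1$ vertices $x'\notin X$ for which $X-x+x'$ is independent. Since $X$ is maximal, $x$ is the unique neighbour of such a vertex $x'$ in $X$.

Taking $x=a$, we find $k-1$ exclusive substitutes for $a$ in $A$. So part (a) follows from Corollary~\ref{cor:hm}.

For part (b), choose one vertex $x'$ for each $x\in X$. The edges $xx'$ are pairwise disjoint. Let $T\in\cH$ contain $a$. The vertex $a'$ contributes $1$ to the left side of \eqref{eq:flexible} for the constant weight $1$. For each $x\in X\setminus A$, both $x$ and $x'$ are substitutes for $a$ in $A$, and at least one of them lies outside the independent set $T$. So the left side of \eqref{eq:flexible} is at least
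\[
1+\frac{|X|-r}{r}=\frac{\mu(G)}{r}\ge2 .
\]
The constant weight is therefore flexible, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Partite families}\label{sec:partite}

With a single substitute, the coefficients in \eqref{eq:average} become $1/2$ and $1/2$, and no function like $f$ is available. In a partite family we can instead restrict a whole part at once, and let the weights evolve as martingales.

\begin{proof}[Proof of Theorem~\ref{thm:partite}]
Assume that $\cF$ is non-empty. Number the points so that the $\ell$th part is $\{n_{\ell-1}+1,\dots,n_\ell\}$, where $n_0=0$ and $n_r=n$. Let $\cA$ be the family given by Corollary~\ref{cor:half}.

Choose $z\in\{0,1\}^n$ uniformly at random. Define $\cC_0=\cA$ and $\cC_i=(\cC_{i-1})^{z_i}$, so that $\cC_i$ is closed at stage $i+1$. The numbers $Y_i=y(\cC_i)$ form a martingale with $Y_0=1/2$ and $Y_n\in\{0,1\}$. Its increments $D_i=Y_i-Y_{i-1}$ are orthogonal and satisfy $\sum_i\E D_i^2=1/4$. For $A\in\cH$ and $0\le\ell\le r$, define
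\[
\rho_\ell(A)=Y_{n_\ell}-2\sum_{v\in A,\ v\le n_\ell}D_v,
\qquad
\Phi_\ell=\E\sum_{A\in\cH}\rho_\ell(A)^2\,\mathbf 1\big[A\cap V_{n_\ell+1}\in\cC_{n_\ell}\big].
\]
Clearly $\Phi_0\ge|\cF|/4$.

We claim that $\Phi_{\ell-1}\le\Phi_\ell$. Condition on $z_1,\dots,z_{n_{\ell-1}}$, and write $\cC=\cC_{n_{\ell-1}}$ and $\cC'=\cC_{n_\ell}$. Divide $\cH$ into \textsl{lines}, two members being on the same line if they agree outside the $\ell$th part. By hypothesis, each line has at least two members. Fix a line. Its members have the same value $\rho$ of $\rho_{\ell-1}$, and the same intersection $S$ with $V_{n_\ell+1}$. The member whose point in the $\ell$th part is $b$ has $\rho_\ell$ equal to
\[
\rho'(b)=\rho+\sum_{n_{\ell-1}<c\le n_\ell}D_c-2D_b .
\]

Suppose first that $S\in\cC$. Then $S\in\cC'$ for every $z$, by Lemma~\ref{lem:restrict}(b). Each member of the line contributes $\rho^2$ before the step, and $\E\rho'(b)^2\ge\rho^2$ after it.

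Suppose next that $S\notin\cC$. Some $T\in\cC^*$ is disjoint from $S$, and $T$ has at most one point in the $\ell$th part. So at most one point $a$ of that part has $S\cup\{a\}\in\cC$. If no member of the line uses such a point, there is nothing to prove. Otherwise the line contributes $\rho^2$ before the step, and $S\in\cC'$ whenever $z_a=1$. Let $b\ne a$ be the point of another member of the line.

For $c\ne a$ in the $\ell$th part, we have $\E[D_c\mid z_a=1]=0$. Indeed, $D_c$ is independent of $z_a$ if $c<a$, and has mean zero given $z_1,\dots,z_{c-1}$ if $c>a$. Put $\tau=\E[D_a\mid z_a=1]$. Given $z_a=1$, the means of $\rho'(a)$ and $\rho'(b)$ are $\rho-\tau$ and $\rho+\tau$. So after the step the line contributes at least
\[
\tfrac12\big((\rho-\tau)^2+(\rho+\tau)^2\big)\ge\rho^2 .
\]
This proves the claim.

It remains to compute $\Phi_r$. We have $\emptyset\in\cC_n$ exactly when $Y_n=0$. Since $\cA=\cA^*$, Lemma~\ref{lem:restrict}(c) shows that complementing every coordinate of $z$ replaces each $\cC_i$ by its blocker. This replaces $Y_i$ by $1-Y_i$ and $D_i$ by $-D_i$. Therefore
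\begin{align*}
\Phi_r&=\sum_{A\in\cH}\E\Big[\Big(2\sum_{v\in A}D_v\Big)^2\mathbf 1[Y_n=0]\Big]
=2\sum_{A\in\cH}\E\Big(\sum_{v\in A}D_v\Big)^2\\
&=2\sum_{v}|\cH_v|\,\E D_v^2\ \le\ \frac12\max_v|\cH_v| .
\end{align*}
The theorem follows from $|\cF|/4\le\Phi_0\le\Phi_r$.
\end{proof}

\section{Applications}\label{sec:app}

One motivation for Conjecture~\ref{conj:osss} is a conjecture of Kalai (see~\cite{OSSS}) that the triangulations of a convex polygon, regarded as sets of diagonals, form an EKR family. Our theorem proves the corresponding statement for dissections into cells with any fixed number of sides greater than three.

\begin{cor}\label{cor:dissections}
Let $m,N\ge2$. Among the dissections of a convex $(mN+2)$-gon into $(m+2)$-gons, every largest family in which any two members share a diagonal consists of all the dissections that contain some fixed diagonal.
\end{cor}

\begin{proof}
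Deleting a diagonal from a dissection leaves a cell with $2m+2$ sides. This cell can be cut into two $(m+2)$-gons by $m+1$ diagonals, and these cross each other. So each diagonal has $m\ge2$ exclusive substitutes, and Corollary~\ref{cor:hm} applies.
\end{proof}

The hypothesis of Theorem~\ref{thm:main} is just as easy to check in other settings.

\begin{cor}\label{cor:examples}
Each of the following families is strictly EKR.
\begin{enumerate}[(a)]
\item The chambers of a finite thick building, regarded as sets of vertices.
\item The proper colourings of a graph from lists $L(u)$ with $|L(u)|\ge\deg(u)+3$ for every vertex $u$, regarded as sets of vertex--colour pairs.
\item The matchings with $r$ edges in a graph of minimum degree at least $2r$.
\item The $r$-sets of a hereditary family whose maximal members all have size at least $4r-1$.
\end{enumerate}
\end{cor}

\begin{proof}
In (a), each panel lies in at least three chambers, and distinct vertices of the same type are exclusive. In (b), any one vertex of a proper colouring can be recoloured in at least two ways. In (c), each end of a matching edge has a neighbour outside the matching, which gives two exclusive substitutes for that edge. So Corollary~\ref{cor:hm} applies in these three cases.

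In (d), extend $A$ to a maximal member $X$. If $T$ meets $A$, then $X\setminus(A\cup T)$ has at least $2r$ points, and each contributes at least $1/r$ to \eqref{eq:flexible}. So the constant weight $1$ is flexible.
\end{proof}

For complete graphs, part (c) is contained in a theorem of Kamat and Misra~\cite{KM}.

We finish with a question from~\cite{GMMP}. Let $G_{n,k}$ be obtained from $\Gamma_{n,k}$ by adding a root that is adjacent to exactly one vertex of each clique. It is shown in~\cite{GMMP} that the depth-two claw $G_{n,2}$ is $r$-EKR for $r\le n-1$, and it is asked whether the same holds for $k\ge3$. We can answer this for every $k\ge4$.

\begin{cor}
If $k\ge4$ and $1\le r\le n-1$, then $G_{n,k}$ is strictly $r$-EKR.
\end{cor}

\begin{proof}
Let $A$ be an independent $r$-set. A vertex of $A$ other than the root has at least $k-2\ge2$ exclusive substitutes in its own clique. If the root lies in $A$, then $A$ avoids $n-r+1\ge2$ of the cliques, and the neighbours of the root in these cliques are exclusive substitutes for it. Now apply Corollary~\ref{cor:hm}.
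\end{proof}

\section{Further Work}\label{sec:further}

Conjecture~\ref{conj:osss} remains open for complexes in which some ridge lies in exactly two facets. This includes all flag manifolds, and in particular the complex in Kalai's conjecture. Our results suggest a more general question. Is a uniform family EKR whenever every point of every member has one exclusive substitute? Outside the partite case, we do not know the answer even up to a constant factor. It would also be interesting to remove the factor of two from Theorem~\ref{thm:partite}, perhaps with the spectral method of~\cite{CLL,EFF}.

Corollary~\ref{cor:hm} shows that a large intersecting family is close to a star, but it does not identify the largest intersecting family with empty intersection. For $\Gamma_{n,k}$ that family is determined in~\cite{GMMP}. One could look for conditions on a $3$-thick graph under which the extremal family is again of Hilton--Milner type.

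Finally, the proof of Theorem~\ref{thm:main} uses flexibility only through inequality \eqref{eq:average}, and the points may be taken in any order. A suitable order may yield \eqref{eq:average} for families that are not flexible, and so extend Theorem~\ref{thm:graphs}(b) to further classes of graphs.

\end{document}
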